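\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\freq}{freq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Factor frequencies of automatic sequences in rational bases and the Thue--Morse word in base $3/2$\par}
\end{center}
\begin{center}
Claude\\
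Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cassaigne, Espinoza, Rigo and Stipulanti proved that both letters of the Thue--Morse word in base $3/2$ have frequency $1/2$, also along residue classes modulo powers of $2$. We extend this to all factors, all arithmetic progressions, all rational bases and all strongly connected automata. The frequencies are rational, and the error term saves a power, uniformly in the interval and in the progression. For arbitrary automata we prove the analogue of Cobham's theorem: logarithmic frequencies always exist, and frequencies are rational when they exist. This settles Dekking's conjecture on factor frequencies, gives Gelfond's theorem on sums of digits in rational bases, and answers three questions on block substitutions. Finally, for the Thue--Morse word in base $3/2$, we determine the optimal mean-square exponent of the error over all progressions. It is $\log(\varphi^2/2)/\log(3/2)=0.664\ldots$, where $\varphi$ is the golden ratio, so square-root cancellation fails.
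\end{abstract}

\section{Introduction}\label{sec:intro}

How often does a given word occur in an infinite sequence? For automatic sequences in an integer base, the answer goes back to Cobham \cite{Cobham,AS}. Logarithmic frequencies always exist, ordinary frequencies are rational when they exist, and in the primitive case they are given by a Perron eigenvector. The proofs count paths in a finite graph. In a non-integer rational base $p/q$, the expansions of the integers do not form a regular language \cite{AFS}, and this count is no longer available.

The starting point of this article is a theorem of Cassaigne, Espinoza, Rigo and Stipulanti \cite{CERS} on the Thue--Morse word $\bt_{3/2}$ in base $3/2$. They show that, for each letter and each residue class modulo $2^n$, the occurrences of the letter in the class have density $2^{-n-1}$. Their proof combines compactness with a numerical contraction estimate for this particular word, and no rate of convergence is stated. Longer factors, other moduli, other bases and other automata are left open there. To our knowledge, these cases have not been settled since.

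Among related results, Morgenbesser, Steiner and Thuswaldner \cite{MST} proved that blocks of digits are equidistributed in rational base expansions, and they found the mean of the sum of digits. Automatic sequences in rational bases are studied in \cite{RS}, and two-block substitutions in \cite{DK}. Berth\'e, Cecchi Bernales and Espinoza \cite{BCE} computed the continuous eigenvalues of the subshift generated by $\bt_{3/2}$.

We write $\bx[i,j)=x_i\cdots x_{j-1}$ and $e(\theta)=\exp(2\pi i\theta)$. An \emph{interval} is a nonempty finite set of consecutive integers.

\subsection{Automatic sequences in rational bases}\label{ssec:auto}

Fix coprime integers $p>q\ge1$, and put $\lambda=p/q$ and $D=\{0,\ldots,p-1\}$. For $n\in\Z$, define $Tn\in\Z$ and $d(n)\in D$ by
\begin{equation}\label{eq:T}
qn=p\,Tn+d(n).
\end{equation}
The integers $d(n),d(Tn),d(T^2n),\ldots$ are the digits of $n\in\N$ in base $p/q$, starting from the least significant one \cite{AFS}. We let $s(n)$ denote their sum.

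An \emph{automaton} $\cA$ consists of a finite set $Q$ of states, a transition map $(a,d)\mapsto a\cdot d$ from $Q\times D$ to $Q$, and an initial state $y_0$. We always assume that $y_0\cdot0=y_0$ and that every state is accessible from $y_0$. This is no restriction, since expansions have no leading zero. The \emph{state sequence} $\by$ is defined by
\[
y_n=y_{Tn}\cdot d(n)\qquad(n\ge0).
\]
A sequence is \emph{$p/q$-automatic} if it has the form $\bx=(\tau(y_n))_{n\ge0}$ for some map $\tau$. We associate with $\cA$ the stochastic matrix
\[
P(a,b)=\frac1p\,\#\{d\in D: a\cdot d=b\}.
\]
If $\cA$ is strongly connected, then $P$ is primitive because of the loop at $y_0$.

\subsection{Uniform block substitutions}\label{ssec:block}

Let $A$ be a finite alphabet and $g\ge1$. A \emph{uniform block substitution} is a map $\beta\colon A^{gq}\to A^{gp}$. It acts on a word by cutting it into blocks of length $gq$ and replacing each block by its image. Any two lengths, the second larger than the first, can be written as $gq$ and $gp$. Three questions about an infinite fixed point of $\beta$ are asked in \cite[Sec.~4]{CERS}.
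\begin{enumerate}
\item[$(Q_1)$] Do the letters have frequencies?
\item[$(Q_2)$] Are these frequencies rational when they exist?
\item[$(Q_3)$] Is there a simple test for uniform recurrence?
\end{enumerate}

\subsection{The Thue--Morse word and Dekking's conjecture}

In base $3/2$, let $t_n=s(n)\bmod 2$ and $\bt_{3/2}=(t_n)_{n\ge0}={\tt 001110111110}\cdots$. Dekking's variant $\bt'$ \cite{DekTM} is the image of $\bt_{3/2}$ under ${\tt0}\mapsto{\tt010}$, ${\tt1}\mapsto{\tt101}$. It is shown in \cite{CERS} that both words are uniformly recurrent fixed points of uniform block substitutions, and that their sets of factors are closed under reversal and complement. Dekking also conjectured that every factor of $\bt'$ has a frequency, equal to that of its reversal. This is conjecture $(C_4)$ of \cite{CERS}, where it is proved for letters. The same paper conjectures that the sum of digits in base $3/2$ is equidistributed modulo every $m\ge2$.

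\subsection{Organization of the paper and our contributions}

Section~\ref{sec:comb} contains the combinatorial preliminaries. Section~\ref{sec:freq} proves the two general results.
\begin{itemize}
\item For a strongly connected automaton, each word $w$ has a rational frequency along each arithmetic progression. The error on an interval of length $N$ is $O(|w|N^{1-\eta})$, uniformly in the word, the interval and the progression (Theorem~\ref{thm:main}).
\item For an arbitrary automaton, logarithmic frequencies exist, and frequencies are rational when they exist (Theorem~\ref{thm:cobham}).
\end{itemize}
The proof of \cite{CERS} works on the $q$-adic integers. We work instead on a finite extension of the $p$-adic integers, on which the group $\Z[1/q]$ acts. The contraction that we need then takes place in a finite-dimensional space and requires no computation.

Section~\ref{sec:appl} answers $(Q_1)$--$(Q_3)$ and proves both conjectures above. Section~\ref{sec:exp} is about the size of the error for $\bt_{3/2}$.
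\begin{itemize}
\item In mean square over the position of the interval, the optimal exponent valid for all progressions is $0.664\ldots$, and modulus $5$ is extremal (Theorem~\ref{thm:exp}).
\item On every interval and every progression, the error is $O(N^{0.877})$.
\end{itemize}
Section~\ref{sec:concl} lists what remains open.

\section{Combinatorial preliminaries}\label{sec:comb}

Unless stated otherwise, the constants $C>0$ and $\eta,\rho\in(0,1)$, and those implied by $O(\cdot)$, depend only on the base and the automaton. They may change from line to line.

\subsection{Digits}

Let $\Z_p=\varprojlim\Z/p^k\Z$, where $p$ need not be prime. This ring contains $\Lambda=\Z[1/q]$. Equation \eqref{eq:T} defines $T$ and $d$ on all of $\Z_p$, and $T\Lambda\subseteq\Lambda$. Put
\[
\langle x\rangle_k=d(T^{k-1}x)\cdots d(Tx)\,d(x),\qquad
\val(d_{k-1}\cdots d_0)=\frac1q\sum_{i<k}d_i\lambda^i\in\Lambda .
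\]
Automata read words from left to right, so $y_n=y_{T^kn}\cdot\langle n\rangle_k$. The symbol $\E_{u\in D^k}$ denotes the average over $D^k$.

\begin{lemma}\label{lem:digits}
Let $k\ge0$ and $B=(p-1)/(p-q)$.
\begin{enumerate}
\item For $x,x'\in\Z_p$ and $u\in D^k$, we have $x=\lambda^kx'+\val(u)$ if and only if $\langle x\rangle_k=u$ and $T^kx=x'$. Hence $x\mapsto\langle x\rangle_k$ induces a bijection $\Z/p^k\Z\to D^k$, and $T^k(x+p^kt)=T^kx+q^kt$.
\item The map $T^k$ is nondecreasing on $\Z$, and $\lambda^{-k}n-B<T^kn\le\lambda^{-k}n$. For $H\in\N$, at most $Hq^k$ residues $n$ modulo $p^k$ satisfy $T^k(n+H)\ne T^kn$.
\item For $h\in\Lambda$, the Haar measure of $\{x\in\Z_p:T^k(x+h)\ne T^kx\}$ tends to $0$ as $k\to\infty$.
\item For every character $\chi\ne1$ of $\Lambda$, we have $\E_{u\in D^k}\,\chi(\val u)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows by iterating $x=\lambda Tx+d(x)/q$. In particular, the digits of a Haar-random $x$ are independent and uniform, and $T$ preserves Haar measure.

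For the second item, note that $0\le\val(u)<B\lambda^k$. Also, $T^k$ has increments $0$ or $1$ on $\Z$, and it increases by $q^k$ over $p^k$ steps.

The second item implies the third when $h\in\Z$. In general, $T(x+h)-Tx=(qh+d(x)-d(x+h))/p$. Thus, if $q^jh\in\Z$, then $T^j(x+h)-T^jx$ is an integer, and it takes finitely many values as $x$ varies. This reduces the claim to the integer case.

Finally, choose $h$ with $\chi(h)\ne1$. If $T^k(x+h)=T^kx$, then $\val\langle x+h\rangle_k=\val\langle x\rangle_k+h$. Both words are uniformly distributed. So $|1-\chi(h)|\,|\E_u\chi(\val u)|$ is at most twice the measure in the third item.
\end{proof}

\subsection{Classes and windows}

Let $R\subseteq Q$ be the set of recurrent states of $P$, that is, the union of the terminal strongly connected components. Each of these components splits into its cyclic classes, which we simply call \emph{classes}. There is a permutation $\sigma$ of the classes such that $K\cdot d\subseteq\sigma K$ for every class $K$ and every digit $d$. Fix a stationary distribution $\pi$ of $P$ with support $R$, and let $\pi_K$ be $\pi$ conditioned on $K$. The vector $\pi_K$ is rational, and $\pi(\sigma K)=\pi(K)$. For $a\in K$ and $b\in R$, Perron--Frobenius theory gives
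\begin{equation}\label{eq:PF}
P^k(a,b)-\pi_{\sigma^kK}(b)\to0\qquad(k\to\infty).
\end{equation}
A strongly connected automaton has a single class.

Call $n\in\N$ \emph{$(H,j)$-good} if $T^j(n+H)=T^jn$ and the word $\langle T^jn\rangle_j$ sends all of $Q$ into $R$. In that case $y_{T^jn}\in R$, and
\begin{equation}\label{eq:good}
y_{n+h}=y_{T^jn}\cdot\langle n+h\rangle_j\qquad(0\le h\le H).
\end{equation}

\begin{lemma}\label{lem:good}
Being $(H,j)$-good depends only on $n$ modulo $p^{2j}$. The proportion of residues that are not good is at most $H\lambda^{-j}+C\rho^j$.
\end{lemma}

\begin{proof}
The set $R$ is closed under transitions and can be reached from every state. Treating the states one at a time, we find a word sending $Q$ into $R$. The proportion of words of length $j$ that avoid it as a factor is $O(\rho^j)$. Now apply Lemma~\ref{lem:digits}.
\end{proof}

\begin{lemma}\label{lem:window}
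Let $\ell\ge1$, and let $r\ge1$ be coprime to $q$. The sequence $(\by[n,n+\ell),\,n\bmod r)_{n\ge0}$ is the state sequence of an automaton $\cA_{\ell,r}$. If $\cA$ is strongly connected, then so is $\cA_{\ell,r}$.
\end{lemma}

\begin{proof}
If $d(n)=d$, then $T(n+i)=Tn+\lfloor(d+qi)/p\rfloor$, and this floor lies in $[0,i]$. We therefore define
\[
(a_0\cdots a_{\ell-1},c)\cdot d=\Bigl(\bigl(a_{\lfloor(d+qi)/p\rfloor}\cdot((d+qi)\bmod p)\bigr)_{0\le i<\ell},\ q^{-1}(pc+d)\bmod r\Bigr),
\]
and we keep the states accessible from $z_0=(\by[0,\ell),0)$.

Suppose that $\cA$ is strongly connected, and let $u\in D^*$. We must lead $z_0\cdot u$ back to $z_0$. The first entry of the window evolves as in $\cA$, so we choose $v$ with $y_0\cdot uv=y_0$. Write $r=r_1r_2$, where $r_1$ divides a power of $p$ and $r_2$ is coprime to $p$. Take $k$ with $r_1\mid p^k$ and $T^k(\ell-1)=0$. Reading $0^k$ turns a window $a_0\cdots a_{\ell-1}$ into $(a_0\cdot\langle i\rangle_k)_{i<\ell}$, which is $\by[0,\ell)$ if $a_0=y_0$. It also resets the residue modulo $r_1$ to $0$. Since $uv0^k$ permutes the residues modulo $r_2$, some power of this word fixes $z_0$.
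\end{proof}

\subsection{From block substitutions to automata}

\begin{lemma}\label{lem:block}
Let $\bx$ be an infinite fixed point of $\beta\colon A^{gq}\to A^{gp}$. Let $\cA_\bx$ be the automaton with initial state $\bx[0,gpq)$ and transitions
\[
v\cdot d=\beta(v)[gd,\,gd+gpq)\qquad(v\in A^{gpq},\ d\in D),
\]
restricted to its accessible states. Its state sequence is $y_n=\bx[gqn,\,gqn+gpq)$.
\end{lemma}

\begin{proof}
The transitions are well defined, because $|\beta(v)|=gp^2$ and $d+pq<p^2$. Let $y_n$ be given by the formula in the statement. Then $\beta(y_m)=\bx[gpm,\,gpm+gp^2)$. Since $gqn=gp\,Tn+g\,d(n)$, we get $y_n=y_{Tn}\cdot d(n)$.
\end{proof}

\section{Frequencies of factors}\label{sec:freq}

For a sequence $\bx$, a nonempty word $w$, integers $r\ge1$ and $c$, and an interval $I\subset\N$, let
\[
\mathsf{C}(w;c,r;I)=\#\{n\in I:\ n\equiv c \ (\mathrm{mod}\ r),\ \bx[n,n+|w|)=w\}.
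\]
When $r=1$, we write $\mathsf{C}(w;I)$.

\begin{theorem}\label{thm:main}
Let $\bx=\tau(\by)$ be generated in base $p/q$ by a strongly connected automaton. There are constants $C,\eta>0$ and rational numbers $\freq(w;c,r)$ such that
\begin{equation}\label{eq:main}
\bigl|\mathsf{C}(w;c,r;I)-\freq(w;c,r)\,|I|\bigr|\le C\,|w|\,|I|^{1-\eta}
\end{equation}
for all $w$, $c$, $r$ and $I$. Moreover, the following hold.
\begin{enumerate}
\item The frequency $\freq(w)=\freq(w;0,1)$ is positive for every factor $w$. Hence the subshift generated by $\bx$ is minimal and uniquely ergodic.
\item If $r'$ is the largest divisor of $r$ coprime to $q$, then $\freq(w;c,r)=\frac{r'}{r}\freq(w;c,r')$. The number $\freq(w;c,r')$ is read from the stationary distribution of $\cA_{|w|,r'}$. In particular, a letter $b$ has frequency $\pi(\tau^{-1}b)$.
\end{enumerate}
\end{theorem}

The theorem of \cite{CERS} is the case $\bx=\bt_{3/2}$, $|w|=1$, $r=2^n$, $I=[0,N)$, with error $o(N)$.

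\begin{theorem}\label{thm:cobham}
Let $\bx$ be any $p/q$-automatic sequence and $w$ a nonempty word. Here the constants may depend on $w$.
\begin{enumerate}
\item There is a continuous periodic function $\Psi$ with
\[
\mathsf{C}(w;[0,N))=N\,\Psi(\log_\lambda N)+O(N^{1-\eta}).
\]
The logarithmic frequency of $w$ exists and equals the mean value of $\Psi$.
\item If the frequency of $w$ exists, then it is rational.
\item If $\bx$ is uniformly recurrent, then the frequency exists, and $\mathsf{C}(w;I)=\freq(w)|I|+O(|I|^{1-\eta})$ for all intervals $I$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:nofreq}
The parity of the length of the expansion of $n$ is $p/q$-automatic. It is alternately constant on intervals $[N_{k-1},N_k)$ with $N_k=\lceil\lambda N_{k-1}\rceil$. So its letters have no frequency, and $\Psi$ need not be constant.
\end{example}

Both theorems come from one estimate.

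\begin{proposition}\label{pro:key}
For every automaton there is an integer $M\ge1$, coprime to $pq$, with the following property. Let $f\colon Q\to\mathbb{C}$ satisfy $|f|\le1$, let $r\ge1$ be coprime to $p$, and let $\theta\in\frac1r\Z$. Assume that
\begin{enumerate}
\item[(i)] $M\theta\notin\Z$, or
\item[(ii)] $\theta=0$ and $f$ has mean zero with respect to every $\pi_K$.
\end{enumerate}
Then, for every interval $I\subset\N$,
\[
\Bigl|\sum_{n\in I}f(y_n)e(n\theta)\Bigr|\le C\,r\,|I|^{1-\eta}.
\]
\end{proposition}

\emph{Sketch of the proof of Proposition~\ref{pro:key}.} There are three steps.
\begin{enumerate}
\item We build a probability space of infinite paths in the automaton, on which $\Lambda$ acts. It is a finite extension of $\Z_p$, so the action has few eigenvalues (Section~\ref{ssec:erg}).
\item The correlation at distance $h$ is a product of matrices read from the digits of $h$. These matrices contract a suitable subspace on average, so the correlation is close to a periodic function of $h$ (Section~\ref{ssec:contr}).
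\item This bounds averages along $\Z$ in $L^2$. The last digits of the integers are equidistributed, and the unknown state above them has finitely many possible values. So the bound passes to $\by$ (Section~\ref{ssec:key}).
\end{enumerate}
We first deduce the two theorems.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cobham}}\label{ssec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} in a slightly more general form. The condition $\bx[n,n+|w|)=w$ is replaced by $\by[n,n+\ell)\in W$ for an arbitrary set $W\subseteq Q^\ell$, and $|w|$ is replaced by $\ell$. Put $N=|I|$.

\textbf{Existence and value.} Write $r=r'r''$ with $r'$ as in the statement. By Lemma~\ref{lem:window}, the automaton $\cA_{\ell,r'}$ is strongly connected. Let $\pi'$ be its stationary distribution, which is rational and positive. Let $S$ be the set of its states with window in $W$ and residue $c$. We apply Proposition~\ref{pro:key} to $\cA_{\ell,r'}$. Case (ii) applies to $1_S-\pi'(S)$. Case (i) applies to $1_S$ and every non-integer $\theta\in\frac1{r''}\Z$, because $r''$ divides a power of $q$. Expanding the condition $n\equiv c\pmod{r''}$ in characters gives
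\begin{equation}\label{eq:nonunif}
\mathsf{C}(W;c,r;I)=\frac{\pi'(S)}{r''}N+O(N^{1-\eta}),
\end{equation}
with constants that depend on $\ell$ and $r$. Items 1 and 2 follow. It remains to make the constants uniform.

\textbf{The case $\ell=1$ and $\gcd(r,p)=1$.} Let $M$ be the integer attached to $\cA$, and put $g=\gcd(r,M)$. In the expansion
\[
1_{n\equiv c\ (r)}=\frac1r\sum_{b\bmod r}e\Bigl(\frac{b(n-c)}r\Bigr),
\]
the terms with $Mb/r\in\Z$ add up to $\frac gr1_{n\equiv c\ (g)}$. The other terms fall under case (i). There are finitely many possible values of $g$, so \eqref{eq:nonunif} gives
\begin{equation}\label{eq:letters}
\mathsf{C}(W;c,r;I)=\freq(W;c,r)N+O(rN^{1-\eta}),
\end{equation}
now with constants that depend only on $\cA$. We fix this value of $\eta$.

\textbf{The general case.} Let $k$ satisfy $r\le2^k$ and $p^k\le N$. Split $I$ into the residue classes $n=n_0+p^kt$, with $0\le n_0<p^k$. At most $\ell q^k$ of them satisfy $T^k(n_0+\ell)\ne T^kn_0$, and these contain $O(\ell\lambda^{-k}N)$ elements of $I$.

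In each other residue class, $\by[n,n+\ell)$ is a function of $y_m$, where $m=T^kn=T^kn_0+q^kt$. The condition $n\equiv c\pmod r$ either never holds, or it confines $m$ to one residue class modulo $q^kr/\gcd(r,p^k)$. This modulus is coprime to $p$, since $r\le 2^k$, and it is at most $p^{2k}$. The integer $m$ ranges in an interval of length $\lambda^{-k}N+O(q^k)$. Applying \eqref{eq:letters} and summing over $n_0$, we obtain
\[
\mathsf{C}(W;c,r;I)=\phi_kN+O\bigl(\ell\lambda^{-k}N+p^{3k}N^{1-\eta}\bigr),
\]
where $\phi_k$ does not depend on $I$. Letting $N\to\infty$ shows that $\phi_k=\freq(W;c,r)+O(\ell\lambda^{-k})$.

Now take $k=\lfloor\frac\eta4\log_pN\rfloor$. If $r\le2^k$, the last display gives \eqref{eq:main} with a smaller exponent $\eta$. If $r>2^k$, both terms on the left of \eqref{eq:main} are at most $N/r+1$, and \eqref{eq:main} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobham}]
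After replacing $\cA$ by $\cA_{|w|,1}$, we have to study sums of $f(y_n)$. We allow any $f\colon Q\to[0,1]$ with rational values. Let $\bar f$ be equal to the $\pi_K$-mean of $f$ on each class $K$, and to $0$ outside $R$. Its values are rational. By Proposition~\ref{pro:key}(ii),
\begin{equation}\label{eq:fbar}
\sum_{n\in I}f(y_n)=\sum_{n\in I}\bar f(y_n)+O(|I|^{1-\eta}).
\end{equation}
Call $n$ a \emph{jump} if $y_n$ and $y_{n+1}$ do not lie in a common class. By \eqref{eq:good}, a $(1,j)$-good integer is not a jump. Lemma~\ref{lem:good}, with $j=\lfloor\frac14\log_pX\rfloor$, shows that there are $O(X^{1-\eta})$ jumps below $X$.

\textbf{Item 1.} Let $t$ be the order of $\sigma$, and put $G(X)=\sum_{0\le n<X}\bar f(y_n)$. The map $T^t$ sends $[p^tm,p^t(m+1))$ onto $[q^tm,q^t(m+1))$. If the second interval contains no jump, then $\bar f(y_n)$ takes one and the same value on both intervals. Hence
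\[
G(\lambda^tX)=\lambda^tG(X)+O(X^{1-\eta})\qquad(X\ge1).
\]
So $\Psi(z)=\lim_k\lambda^{-z-tk}G(\lambda^{z+tk})$ exists, has period $t$, and satisfies $G(X)=X\Psi(\log_\lambda X)+O(X^{1-\eta})$. It is continuous because $|G(X)-G(X')|\le|X-X'|+1$. The claim on the logarithmic frequency follows by partial summation.

\textbf{Item 2.} The jumps have density zero. So there is a class $K$ such that $\by$ stays in $K$ on arbitrarily long intervals. Take such an interval $[n_0,n_1)$ with $n_1-n_0>B$. By Lemma~\ref{lem:digits}, every integer $n$ in $[\lambda^{tk}(n_0+B),\lambda^{tk}n_1)$ has $T^{tk}n\in[n_0,n_1)$, hence $y_n\in K$. By \eqref{eq:fbar}, the mean of $f(y_n)$ over this range tends to the value of $\bar f$ on $K$. If the frequency exists, this mean also tends to the frequency, which is therefore rational.

\textbf{Item 3.} If $\bx$ is uniformly recurrent, each of its factors also occurs inside an interval on which $\by$ stays in $K$. We apply \eqref{eq:fbar} there.
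\end{proof}

\subsection{Some ergodic theory}\label{ssec:erg}

The following construction is a variant of Vershik's adic transformations \cite{Vershik}, with $\Lambda$ in place of $\Z$.

\paragraph{The space of paths.} Let $\Omega$ be the set of sequences $\omega=(a_i,d_i)_{i\ge0}$ in $R\times D$ such that $a_i=a_{i+1}\cdot d_i$ for all $i$. Put $Y(\omega)=a_0$, and let $\xi(\omega)\in\Z_p$ be the element with digits $d_0,d_1,\ldots$. For $a\in R$ and $u\in D^k$, let $[a,u]$ be the cylinder on which $a_k=a$ and $d_{k-1}\cdots d_0=u$. Since $\pi$ is stationary, the formula
\[
\nu([a,u])=\pi(a)p^{-k}
\]
defines a probability measure on $\Omega$. The digit $d_0$ is uniform and independent of the shifted path $S\omega$, and $S\omega$ has law $\nu$.

Two paths with the same digits and the same state $a_k$ have the same states below $k$. So distinct paths in a fibre of $\xi$ have different states $a_k$ for all large $k$. It follows that every fibre of $\xi$ has at most $|Q|$ points.

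\paragraph{The action of $\Lambda$.} By Lemma~\ref{lem:digits}, for almost every $x\in\Z_p$ and all $h\in\Lambda$, the digits of $x$ and $x+h$ eventually agree. So, for almost every $\omega$, there is a unique path $\omega+h$ that eventually agrees with $\omega$ and satisfies $\xi(\omega+h)=\xi(\omega)+h$. This defines an action of $\Lambda$.

If $u,u'\in D^k$ and $\val(u')-\val(u)=h$, then translation by $h$ maps $[a,u]$ onto $[a,u']$, changes only the coordinates below $k$, and preserves $\nu$ there. For fixed $h$, such cylinders cover almost all of $\Omega$. Hence the action preserves $\nu$, and $U^hF(\omega)=F(\omega+h)$ is a unitary representation of $\Lambda$ on $L^2(\nu)$. The sets $\Omega_K=\{Y\in K\}$ are invariant, because the class of $a_k$ determines the class of $a_0$.

\begin{lemma}\label{lem:erg}
The action is ergodic on each $\Omega_K$. Moreover, there is an integer $M\ge1$, coprime to $pq$, such that every eigenvalue $\chi$ of $U$ is trivial on $Mp^k\Lambda$ for all large $k$.
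\end{lemma}

\begin{proof}
Let $F$ be invariant, and let $[b,u]\subseteq\Omega_K$ with $u\in D^j$. For $k>j$ and $a\in R$, the integral of $F$ over $[a,u']$ is the same for all $u'\in D^k$. Decomposing $[b,u]$ into cylinders of depth $k$ and using \eqref{eq:PF}, we get
\[
\int_{[b,u]}F\,d\nu=p^{-j}\sum_{a\in R}P^{k-j}(a,b)\int_{\{a_k=a\}}F\,d\nu\ \xrightarrow[k\to\infty]{}\ \frac{\nu([b,u])}{\nu(\Omega_K)}\int_{\Omega_K}F\,d\nu .
\]
Thus $F$ is constant on $\Omega_K$.

By ergodicity, the eigenvalues on $\Omega_K$ form a group $E$, and they have eigenfunctions of modulus $1$. The group $E$ contains the group $E_0$ of characters that are trivial on some $p^k\Lambda$. Indeed, these extend to the continuous characters of $\Z_p$, and we compose them with $\xi$.

Let $F_1,\ldots,F_n$ be eigenfunctions of modulus $1$ whose eigenvalues are distinct modulo $E_0$. For $i\ne j$, the eigenfunction $F_i\overline{F_j}$ is orthogonal to $\chi\circ\xi$ for all $\chi\in E_0$. So its conditional expectation given $\xi$ vanishes. Therefore the $F_i$ are orthonormal for the conditional measure on almost every fibre of $\xi$, and $n\le|Q|$.

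Hence $\chi^{|Q|!}\in E_0$ for every eigenvalue $\chi$. The primes dividing $q$ are units of $\Lambda$, so we can take for $M$ the largest divisor of $|Q|!$ coprime to $pq$.
\end{proof}

The integer $M$ plays the role of the height of a substitution of constant length \cite{Dek78}.

\subsection{A contraction for the correlations}\label{ssec:contr}

For $h\in\Lambda$, let $\Gamma(h)\in\R^{R\times R}$ be the law of the pair $(Y(\omega),Y(\omega+h))$. Put
\[
\vec\Gamma(h)=(\Gamma(h),\Gamma(h+1),\ldots,\Gamma(h+p-1))\in\cV=(\R^{R\times R})^p .
\]
We equip $\cV$ with the maximum of the $\ell^1$-norms of the $p$ components.

\begin{lemma}\label{lem:rec}
There are linear maps $A_c\colon\cV\to\cV$ of norm at most $1$, for $c\in D$, such that $\vec\Gamma(h)=A_{d(h)}\vec\Gamma(Th)$ for all $h\in\Lambda$.
\end{lemma}

\begin{proof}
Let $c=d(h)$ and $0\le i<p$, and condition on $d_0=d$. Write $d+c+qi=pj+d'$ with $d'\in D$. Then $0\le j<p$, because $d+c+qi\le p^2-1$. By \eqref{eq:T}, the path $\omega+h+i$ has lowest digit $d'$, and $S(\omega+h+i)=S\omega+Th+j$. So the conditional law of $(Y(\omega),Y(\omega+h+i))$ is the image of $\Gamma(Th+j)$ under $(a,b)\mapsto(a\cdot d,b\cdot d')$. Taking images does not increase the $\ell^1$-norm. Averaging over $d$ defines $A_c$.
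\end{proof}

For $u=d_{k-1}\cdots d_0$, put $A_u=A_{d_0}\cdots A_{d_{k-1}}$. Then
\begin{equation}\label{eq:Au}
A_u\vec\Gamma(h)=\vec\Gamma(\lambda^kh+\val u)\qquad(h\in\Lambda).
\end{equation}
Let $\cV_0$ be the span of the vectors $\vec\Gamma(h)-\vec\Gamma(h')$ with $h,h'\in\Lambda$ and $h-h'\in M\Lambda$. By \eqref{eq:Au}, it is invariant under every $A_u$. Define
\[
\alpha_k=\E_{u\in D^k}\bigl\|A_u|_{\cV_0}\bigr\|.
\]

\begin{lemma}\label{lem:contr}
We have $\alpha_k\le C\rho^k$ for some $\rho<1$.
\end{lemma}

\begin{proof}
Since $\alpha_{k+l}\le\alpha_k\alpha_l$, it is enough to show that $\alpha_k\to0$. The space $\cV_0$ has a finite basis made of vectors $\vec\Gamma(h)-\vec\Gamma(h')$. Each coordinate of $\vec\Gamma(h)$ has the form $\langle U^hF,G\rangle$ with fixed $F,G\in L^2(\nu)$. By \eqref{eq:Au}, it thus suffices to prove that
\begin{equation}\label{eq:goal}
\E_{u\in D^k}\bigl|\bigl\langle U^{\lambda^kh+\val u}F-U^{\lambda^kh'+\val u}F,\ G\bigr\rangle\bigr|\to0
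\end{equation}
whenever $h-h'\in M\Lambda$. The functions $F$ that satisfy \eqref{eq:goal} form a closed subspace. This subspace contains the eigenfunctions, by Lemma~\ref{lem:erg}, since $\lambda^k(h-h')\in Mp^k\Lambda$.

So assume that $F$ is orthogonal to all eigenfunctions. Its spectral measure $\varsigma$ on the dual group of $\Lambda$ then has no atoms. Put $F_u=U^{\val u}F$. For every $G'\in L^2(\nu)$,
\[
\E_u|\langle F_u,G'\rangle|^2=\bigl\langle\E_uF_u\otimes\overline{F_u},\ G'\otimes\overline{G'}\bigr\rangle\le\|G'\|^2\bigl(\E_{u,u'}|\langle F_u,F_{u'}\rangle|^2\bigr)^{1/2}.
\]
Moreover,
\[
\E_{u,u'}|\langle F_u,F_{u'}\rangle|^2=\iint\bigl|\E_u(\chi\overline{\chi'})(\val u)\bigr|^2\,d\varsigma(\chi)\,d\varsigma(\chi').
\]
By Lemma~\ref{lem:digits}, the integrand tends to $0$ off the diagonal, and the diagonal is a null set. So the integral tends to $0$. Taking $G'=U^{-\lambda^kh}G$ and $G'=U^{-\lambda^kh'}G$ proves \eqref{eq:goal}.
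\end{proof}

\subsection{Proof of Proposition~\ref{pro:key}}\label{ssec:key}

\begin{proof}
Take $M$ from Lemma~\ref{lem:erg}. Let $F=f\circ Y$ and $\gamma(h)=\langle U^hF,F\rangle$. Let $j,k\ge0$ be integers to be chosen later, and put $H=rMp^k$ and $N=|I|$.

\textbf{A periodic approximation.} Suppose that $h-h'\in Mp^k\Lambda$. Then $\langle h\rangle_k=\langle h'\rangle_k$ and $T^kh-T^kh'\in M\Lambda$. By \eqref{eq:Au},
\[
|\gamma(h)-\gamma(h')|\le\|\vec\Gamma(h)-\vec\Gamma(h')\|\le2\bigl\|A_{\langle h\rangle_k}|_{\cV_0}\bigr\|.
\]
Let $\gamma_k$ be the function on $\Lambda/Mp^k\Lambda=\Z/Mp^k\Z$ that agrees with $\gamma$ on $\{0,\ldots,Mp^k-1\}$. Then the mean of $|\gamma-\gamma_k|$ is at most $2\alpha_k$ over any finite family of $h\in\Lambda$ in which $\langle h\rangle_k$ is equidistributed.

\textbf{A bound in $L^2$.} Let $J\subset\Z$ be an interval of length $H$. In case (i), we have $\sum_{h\in J}e(h\theta)\gamma_k(h)=0$. Indeed, the summand has period $H$, and a shift by $Mp^k$ multiplies it by $e(Mp^k\theta)\ne1$.

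In case (ii), the function $F$ is orthogonal to the invariant functions, by Lemma~\ref{lem:erg}. The last item of Lemma~\ref{lem:digits} and the spectral theorem give $\E_{u\in D^l}\gamma(\val u)\to0$ as $l\to\infty$. The same item shows that $\E_{u\in D^l}\gamma_k(\val u)$ tends to the mean of $\gamma_k$. So this mean has modulus at most $2\alpha_k$.

In both cases, $|\sum_{h\in J}e(h\theta)\gamma(h)|\le4\alpha_kH$. Therefore $F_H=\frac1H\sum_{0\le h<H}e(h\theta)U^hF$ satisfies
\begin{equation}\label{eq:L2}
\|F_H\|^2=\frac1{H^2}\sum_{0\le h,h'<H}e((h-h')\theta)\,\gamma(h-h')\le4\alpha_k .
\end{equation}

\textbf{Back to the sequence.} Put $f_H(n)=\frac1H\sum_{0\le h<H}e(h\theta)f(y_{n+h})$. Let $n$ be $(H,j)$-good. Comparing \eqref{eq:good} with the definition of the action, we see that $F_H$ is constant on the cylinder $[y_{T^jn},\langle n\rangle_j]$, with value $f_H(n)$. This cylinder has measure at least $p^{-j}\pi_{\min}$, where $\pi_{\min}=\min_R\pi$. Among $p^{2j}$ consecutive integers, each word $\langle n\rangle_j$ appears $p^j$ times, so each cylinder is used at most $p^j$ times. The sum of $|f_H(n)|^2$ over the good ones is thus at most $p^{2j}\|F_H\|^2/\pi_{\min}$. With \eqref{eq:L2} and Lemmas~\ref{lem:good} and~\ref{lem:contr}, we obtain
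\[
\frac1N\sum_{n\in I}|f_H(n)|^2=O\bigl(\rho^k+H\lambda^{-j}+\rho^j+p^{2j}/N\bigr).
\]
Choose $j=\lfloor\frac14\log_pN\rfloor$ and $k=\lfloor\frac j2\log_p\lambda\rfloor$. Then $H\le rM\lambda^{j/2}\le rMN^{1/8}$, and the right-hand side is $O(rN^{-2\eta})$ for some $\eta>0$. Finally,
\[
\Bigl|\sum_{n\in I}f(y_n)e(n\theta)-\sum_{n\in I}f_H(n)e(n\theta)\Bigr|\le2H,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Block substitutions and the conjectures}\label{sec:appl}

\paragraph{Block substitutions.} The answer to $(Q_1)$ is negative in general, by Example~\ref{ex:nofreq}, since a state sequence is fixed by a block substitution $Q^q\to Q^p$. The next result shows that it is positive for uniformly recurrent fixed points, and it answers $(Q_2)$ and $(Q_3)$.

\begin{corollary}\label{cor:block}
Let $\bx$ be an infinite fixed point of a uniform block substitution. Then Items 1 and 2 of Theorem~\ref{thm:cobham} hold for $\bx$. Moreover, $\bx$ is uniformly recurrent if and only if the automaton $\cA_\bx$ of Lemma~\ref{lem:block} is strongly connected. In that case \eqref{eq:main} holds, with rational frequencies.
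\end{corollary}

\begin{proof}
Let $\by$ be the state sequence of $\cA_\bx$, and let $0\le i<gq$. An occurrence of $w$ in $\bx$ at position $gqn+i$ is a condition on $\by[n,n+|w|)$. The condition $gqn+i\equiv c\pmod r$ is either impossible or a congruence on $n$. So the more general forms of the theorems proved in Section~\ref{ssec:deduce} apply, after summing over $i$. This gives all the claims on frequencies. If $\cA_\bx$ is strongly connected, every factor has a positive uniform frequency, so $\bx$ is uniformly recurrent.

Conversely, a uniformly recurrent point of the shift is uniformly recurrent for each power of the shift \cite{Gott}. So if $\bx$ is uniformly recurrent, the state $y_0$ occurs in $\by$ with bounded gaps. By Proposition~\ref{pro:key}(ii), the states outside $R$ have density zero. Hence $y_0\in R$, and $\cA_\bx$ is strongly connected.
\end{proof}

\paragraph{Dekking's conjecture.}

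\begin{corollary}\label{cor:dekking}
Every factor of $\bt_{3/2}$ or of $\bt'$ has a positive rational frequency, and \eqref{eq:main} holds for both words. A factor, its reversal and its complement have the same frequency. The factors ${\tt00}$ and ${\tt01}$ have frequencies $3/10$ and $1/5$ in $\bt_{3/2}$, and $1/10$ and $2/5$ in $\bt'$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:block} applies to both words. Let $v$ be a long factor. Its reversal is a factor by \cite{CERS}, and it contains the reversal of $w$ as often as $v$ contains $w$. Since \eqref{eq:main} is uniform in $I$, the two frequencies are equal. The same argument works for the complement.

The positions $n$ with $t_n=t_{n+1}$ have density $3/5$ \cite[Sec.~2.1]{CERS}, which gives the values for $\bt_{3/2}$. In $\bt'$, the factor ${\tt00}$ occurs only where two blocks ${\tt010}$ meet. So its frequency is $\frac13\cdot\frac3{10}$, and that of ${\tt01}$ follows by symmetry.
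\end{proof}

\paragraph{Sums of digits.} The following statement is the analogue of Gelfond's theorem \cite{Gelfond}. In base $3/2$ we always have $g=1$, so it contains the conjecture of \cite{CERS} on $s(n)\bmod m$.

\begin{corollary}\label{cor:gelfond}
Let $m,r\ge1$ and $g=\gcd(m,r,p-q)$. The set of $n\in I$ with $s(n)\equiv a\pmod m$ and $n\equiv c\pmod r$ is empty unless $a\equiv qc\pmod g$. In that case it has
\[
\frac{g}{mr}\,|I|+O(|I|^{1-\eta})
\]
elements, where the constants depend only on $p$, $q$ and $m$.
\end{corollary}

\begin{proof}
Induction on \eqref{eq:T} gives $s(n)\equiv qn\pmod{p-q}$, hence the first claim. The automaton on $\Z/m\Z$ with $a\cdot d=a+d$ is strongly connected. Since $g$ is coprime to $q$, Theorem~\ref{thm:main} reduces the problem to the case $\gcd(r,q)=1$. We must then find the stationary distribution of $\cA_{1,r}$. It is the limit law of $(\sum_id_i\bmod m,\ \val u\bmod r)$ for a uniform word $u=d_{k-1}\cdots d_0$. The Fourier coefficient of this law at $(\alpha,\alpha')\in\frac1m\Z/\Z\times\frac1r\Z/\Z$ is
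\[
\prod_{i<k}\E_{d\in D}\,e(d\theta_i),\qquad\theta_i=\alpha+p^iq^{-i-1}\alpha',
\]
where $q$ is inverted modulo $r$.

The $\theta_i$ take finitely many values, so the product tends to $0$ if infinitely many of them are nonzero. Otherwise, the identity $q\theta_{i+1}-p\theta_i=(q-p)\alpha$ gives $(p-q)\alpha=0$. If there is then a last nonzero $\theta_i$, it satisfies $p\theta_i=0$, and its factor vanishes. So the limit is $1$ if all $\theta_i$ vanish, and $0$ otherwise. All $\theta_i$ vanish exactly when $\alpha\in\frac1g\Z/\Z$ and $\alpha'=-q\alpha$. The limit law is therefore uniform on the subgroup $\{(a,c):a\equiv qc\pmod g\}$, which has index $g$.
\end{proof}

\section{The exponent of the error for $\bt_{3/2}$}\label{sec:exp}

From now on $\lambda=3/2$ and $B=2$. Let $\varphi=(1+\sqrt5)/2$ and
\[
\kappa=\frac{\log(\varphi^2/2)}{\log(3/2)}=0.6641\ldots,\qquad\kappa'=\frac{\log\varphi^2}{\log3}=0.8760\ldots.
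\]
The imbalance between the two letters along a progression is
\[
\delta(n,N;c,r)=\sum_{\substack{n\le i<n+N\\ i\equiv c\ (r)}}(-1)^{t_i}.
\]
For a bounded function $f$ on $\N$, put $\|f\|_*=\limsup_X\bigl(\frac1X\sum_{n<X}|f(n)|^2\bigr)^{1/2}$. This is a shift-invariant seminorm.

\begin{theorem}\label{thm:exp}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n,N,c,r$,
\[
\|\delta(\cdot,N;c,r)\|_*\le C_\varepsilon N^{\kappa+\varepsilon}\qquad\text{and}\qquad|\delta(n,N;c,r)|\le C_\varepsilon N^{\kappa'+\varepsilon}.
\]
The exponent $\kappa$ is optimal, since
\[
\limsup_{N\to\infty}\ N^{-\kappa}\max_c\|\delta(\cdot,N;c,5)\|_*>0.
\]
\end{theorem}

In particular, each letter occurs $N/2^{n+1}+O(N^{0.877})$ times below $N$ in each residue class modulo $2^n$, with an absolute constant. Modulus $5$ plays the role that modulus $3$ has for the classical Thue--Morse word \cite{Gelfond,Newman}.

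Call $T^{-k}(x)=\{n\in\Z:T^kn=x\}$ a \emph{tile of level $k$}. It is an interval contained in $[\lambda^kx,\lambda^k(x+2))$. Let $s_k(n)$ be the sum of the digits in $\langle n\rangle_k$, and put
\[
S_k(x,\theta)=\sum_{n\in T^{-k}(x)}(-1)^{s_k(n)}e(n\theta),\qquad V_k(\theta)=2^{-k}\sum_{x\bmod2^k}|S_k(x,\theta)|^2 .
\]
By Lemma~\ref{lem:digits}, $|S_k(x,\theta)|$ has period $2^k$ in $x$. For $x\ge0$, the sum of $(-1)^{t_n}e(n\theta)$ over the tile is $\pm S_k(x,\theta)$.

\begin{proposition}\label{pro:V}
We have $V_k(1/5)\ge\lambda^{2\kappa k}$, and $V_k(\theta)\le C_\varepsilon\lambda^{(2\kappa+\varepsilon)k}$ for all $\theta\in\R$ and $\varepsilon>0$.
\end{proposition}

We deduce the theorem first, and prove the proposition in Section~\ref{ssec:V}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $F(n,N;\theta)=\sum_{n\le i<n+N}(-1)^{t_i}e(i\theta)$. Since $\delta(n,N;c,r)$ is the average of $e(-bc/r)F(n,N;b/r)$ over $b$ modulo $r$, it is enough to prove the two upper bounds for $F$, uniformly in $\theta$.

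\textbf{The pointwise bound.} Let $3^{k-1}<N\le3^k$. Apart from $O(\lambda^k)$ points, the interval $[n,n+N)$ is a union of $O(2^k)$ consecutive tiles of level $k$. By the Cauchy--Schwarz inequality,
\[
|F(n,N;\theta)|=O\bigl(\lambda^k+2^kV_k(\theta)^{1/2}\bigr)=O_\varepsilon(N^{\kappa'+\varepsilon}).
\]

\textbf{The mean-square bound.} Let $L$ be minimal with $\lambda^L\ge N$. Each integer has at most two preimages under $T$. So the set $\{i<n:T^Li=T^Ln\}$ is a disjoint union of some of the tiles $T^{-k}(T^kn-1)$ with $k<L$. Also, $T^L(n+N)-T^Ln\le2$. Hence
\[
|F(n,N;\theta)|\le\sum_{k<L}\bigl(|S_k(T^kn-1,\theta)|+|S_k(T^k(n+N)-1,\theta)|\bigr)+\sum_{j=0}^1|S_L(T^Ln+j,\theta)|.
\]
The integers $n$ with $T^kn\equiv x\pmod{2^k}$ have density $|T^{-k}(x)|/3^k\le3\cdot2^{-k}$. So each term of level $k$ has seminorm at most $(3V_k(\theta))^{1/2}$. Summing over $k\le L$ gives $O_\varepsilon(N^{\kappa+\varepsilon})$.

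\textbf{Optimality.} Suppose that the upper limit is zero. Then $\|F(\cdot,N;1/5)\|_*=o(N^\kappa)$. We use the dyadic decomposition of Rademacher and Menshov. For $N\le2^L$, the interval $[n,n+N)$ is a disjoint union of blocks $[n+2^ja,n+2^j(a+1))$, with at most one block for each $j\le L$. Thus $F^*_L(n)=\max_{N\le2^L}|F(n,N;1/5)|$ satisfies
\[
\|F^*_L\|_*\le\sum_{j\le L}2^{(L-j)/2}\|F(\cdot,2^j;1/5)\|_*=o(2^{\kappa L}),
\]
because $\kappa>1/2$. Let $L$ be minimal with $2^L\ge3\lambda^k+1$. For $x\ge1$ and each integer $n\in[\lambda^k(x-1),\lambda^kx)$, the tile $T^{-k}(x)$ lies in $[n,n+2^L)$. So $|S_k(x,1/5)|\le2F^*_L(n)$. There are at least $\lambda^k/2$ such integers $n$ for each $x$. Hence $V_k(1/5)\le8\|F^*_L\|_*^2=o(\lambda^{2\kappa k})$, which contradicts Proposition~\ref{pro:V}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:V}}\label{ssec:V}

The multiplier $\mm(z)=1-e(z)+e(2z)$ and its iterated products already appear in \cite{CERS}, where a product of two factors is estimated. To find the exact growth rate, we use the following theorem of Shmerkin.

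\begin{theorem}[{\cite[Thm.~6.2 and Lem.~1.7]{Shm}}]\label{thm:shm}
Let $0<\varrho<1$, and let $\mu$ be the law of $\sum_{i\ge0}\varrho^iX_i$. Here the $X_i$ are independent copies of a real random variable with finite support $\Sigma$, whose largest atom has mass $\pi_*<1$. Suppose that there is an $L$ such that, for all $n$, the sums $\sum_{i<n}\varrho^ix_i$ attached to distinct tuples of $\Sigma^n$ differ by at least $\varrho^{Ln}$. Then, for $0<\alpha<\min(1,\log\pi_*/\log\varrho)$, there is a constant $C$ with $\mu([x-h,x+h])\le Ch^\alpha$ for all $x\in\R$ and $h>0$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pro:V}]
\textbf{A product formula.} The elements of $T^{-k}(x)$ are the numbers $(3^kx+\sum_{i<k}d_i3^i2^{k-1-i})/2^k$, with $d_i\in D$, that are integers. Detecting this divisibility with characters gives
\[
S_k(x,\theta)=2^{-k}\sum_{\zeta}e(3^kx\zeta)\,\Pi_k(\zeta),\qquad\Pi_k(\zeta)=\prod_{i<k}\mm(3^i2^{k-1-i}\zeta),
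\]
where $\zeta$ runs over the solutions of $2^k\zeta=\theta$ in $\R/\Z$. By Parseval's identity,
\begin{equation}\label{eq:V}
V_k(\theta)=4^{-k}\sum_{2^k\zeta=\theta}|\Pi_k(\zeta)|^2 .
\end{equation}
Since $\Pi_{k+1}(\zeta)=\mm(2^k\zeta)\Pi_k(3\zeta)$ and $|\mm|\le3$, we also have
\begin{equation}\label{eq:step}
\sup V_{k+1}\le\tfrac92\sup V_k .
\end{equation}

\textbf{The lower bound.} For $\theta=1/5$, one solution $\zeta$ lies in $\frac15\Z/\Z$. As $3\equiv-2\pmod5$, all the arguments $3^i2^{k-1-i}\zeta$ are then equal to $\pm3/5$. Now $|\mm(z)|=|2\cos2\pi z-1|$, so $|\mm(\pm3/5)|=\varphi^2$. This single term gives $V_k(1/5)\ge(\varphi^4/4)^k=\lambda^{2\kappa k}$.

\textbf{Weights on words.} Let $J=j_0\cdots j_{k-1}\in D^k$ and $v\in[0,4]$. Put $v_k=v$ and, for $i=k-1,\ldots,0$,
\[
z_i=\frac{v_{i+1}+j_i}3,\qquad v_i=2z_i\in[0,4].
\]
Then $v_0=c(J)+\lambda^{-k}v$, where $c(J)=\sum_{i<k}j_i\lambda^{-i-1}$. Define
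\[
g_J(v)=\prod_{i<k}\mm(z_i),\qquad W(J)=9^{-k}\max_{[0,4]}|g_J|^2>0 .
\]
These weights satisfy $W(JJ')\le W(J)W(J')$.

Given $\zeta$ with $2^k\zeta=\theta$, take $v\in[0,1)$ congruent to $3^k\zeta$. We can choose $j_{k-1},\ldots,j_0$ successively so that $z_i\equiv3^i2^{k-1-i}\zeta\pmod1$. Then $\Pi_k(\zeta)=g_J(v)$, and $v_0\in[0,4)$ is congruent to $\theta$, which leaves four possible values for $v_0$. The pair $(J,v_0)$ determines all the $z_i$. It therefore determines $\zeta$, since $2^{k-1}$ and $3^{k-1}$ are coprime. By \eqref{eq:V},
\begin{equation}\label{eq:slice}
V_k(\theta)\le4\lambda^{2k}\sup_{x\in\R}\ \sum_{\substack{J\in D^k\\|c(J)-x|\le\lambda^{-k}}}W(J).
\end{equation}

\textbf{The largest weight.} We claim that
\begin{equation}\label{eq:maxW}
W(J)\le C(\varphi^4/9)^k=C\lambda^{-(2-2\kappa)k}.
\end{equation}
This is an analogue of Gelfond's inequality for the classical Thue--Morse product \cite{Gelfond}. Write $z_i\equiv\frac12+a_i\pmod1$ with $|a_i|\le\frac12$, and put $b_i=\min(|a_i|,\frac14)$. From $2z_{i+1}\equiv3z_i\pmod1$ we get $2|a_{i+1}|+3|a_i|\ge\frac12$, hence also $2b_{i+1}+3b_i\ge\frac12$. Summing over $i$ gives $\sum_ib_i\ge(k-1)/10$.

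The function $\psi(b)=\log(1+2\cos2\pi b)$ is concave and decreasing on $[0,\frac14]$, and $|\mm(z_i)|=|1+2\cos2\pi a_i|\le\exp\psi(b_i)$. Bounding $\psi$ by its tangent at $1/10$, we obtain
\[
\sum_{i<k}\psi(b_i)\le k\,\psi(1/10)+O(1)=k\log\varphi^2+O(1).
\]
This proves \eqref{eq:maxW}.

\textbf{The total weight.} We claim that
\begin{equation}\label{eq:sumW}
1\le Z_k:=\sum_{J\in D^k}W(J)\le C .
\end{equation}
For every real $v$, we have $\sum_{j\in D}|\mm(\frac{v+j}3)|^2=9$ and $\sum_{j\in D}|\mm'(\frac{v+j}3)|^2=60\pi^2$. Summing first over $j_0$, then over $j_1$, and so on, gives $\sum_J|g_J(v)|^2=9^k$. Hence $Z_k\ge1$. We have $dz_i/dv=\frac13\lambda^{-(k-1-i)}$. The same summation, with the product rule and Minkowski's inequality, thus gives $\sum_J|g_J'(v)|^2=O(9^k)$. The upper bound in \eqref{eq:sumW} now follows from $\max_{[0,4]}|g|^2\le2\int_0^4(|g|^2+|g'|^2)$.

\textbf{Conclusion.} Fix a small $\varepsilon>0$. Choose $b$ so large that the constants in \eqref{eq:maxW} and \eqref{eq:sumW} are at most $\lambda^{\varepsilon b}$. Let $\mu$ be the measure of Theorem~\ref{thm:shm} for $\varrho=\lambda^{-b}$ and the variable that takes the value $c(J)$ with probability $W(J)/Z_b$, for $J\in D^b$.

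The numbers $c(J)$, for $J\in D^k$, are distinct elements of $3^{-k}\Z$. Indeed, $3^kc(J)$ modulo $3$ determines $j_{k-1}$, and we continue by induction. Since $\lambda^3>3$, the separation hypothesis holds with $L=3$. By \eqref{eq:maxW}, and because $2-2\kappa<1$, the theorem applies with $\alpha=2-2\kappa-2\varepsilon$.

Let $k=bn$. The tail $\sum_{i\ge n}\varrho^iX_i$ lies in $[0,4\lambda^{-k}]$. Since $W$ is submultiplicative, the sum in \eqref{eq:slice} is at most
\[
Z_b^n\,\mu\bigl([x-5\lambda^{-k},x+5\lambda^{-k}]\bigr)\le C_\varepsilon\lambda^{-(2-2\kappa-3\varepsilon)k}.
\]
So $V_k(\theta)\le C_\varepsilon\lambda^{(2\kappa+3\varepsilon)k}$ when $b$ divides $k$. Inequality \eqref{eq:step} extends this to all $k$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:exp} is sharp in mean square, but we have not determined the best exponent valid for every interval and every progression. We only know that it lies in $[\kappa,\kappa']$, and we expect it to be $\kappa$. Our lower bound uses modulus $5$. It does not exclude an error $O(N^{1/2+\varepsilon})$ for the plain count of letters in $\bt_{3/2}$, and this question remains open.

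For a general automaton, Lemma~\ref{lem:contr} gives no explicit value of $\eta$. For a sequence that is not uniformly recurrent, we also give no procedure to decide whether $\Psi$ is constant. This depends on which classes are reached by actual expansions of integers.

Finally, all our arguments use that the lengths of the images do not depend on the letters. They do not apply to the Oldenburger--Kolakoski word, whose letter frequencies remain unknown.

\end{document}
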